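\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\image}{Im}

\begin{document}

\title{The Kadison-Singer Problem for Strongly Rayleigh Measures:\\
A Short Proof without Interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anari and Oveis Gharan carried the Kadison-Singer theorem of Marcus, Spielman and Srivastava over to strongly Rayleigh distributions. If such a distribution is homogeneous with marginals at most $\eps_1$, and its elements carry isotropic vectors $v_i$ of squared norm at most $\eps_2$, then some set $S$ in its support has $\norm{\sum_{i\in S}v_iv_i^*}\le 4(\eps_1+\eps_2)+2(\eps_1+\eps_2)^2$.

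We give a short, self-contained proof. It rests on two identities for polynomials of the form $A+Bs+Ct+Dst$ and on the monotonicity of a logarithmic derivative. It uses no expected characteristic polynomial, no interlacing family, no convexity of barrier functions, and no determinantal representation theorem.

The argument also proves more. The bound drops to $(\eps_1^{1/3}+\eps_2^{1/3})^3\le4(\eps_1+\eps_2)$, homogeneity is not needed, and the conditions on marginals and isotropy merge into the single condition $\norm{\E\sum_{i\in S}v_iv_i^*}\le\eps_1$. In this form the theorem implies Weaver's conjecture $\mathrm{KS}_2$.
\end{abstract}

\section{Introduction}

Marcus, Spielman and Srivastava \cite{MSS15} settled the Kadison-Singer problem \cite{KS59}, in the discrepancy form given to it by Weaver \cite{Wea04}, by means of a statement about independent random vectors.

\begin{theorem}[\cite{MSS15}]\label{thm:mss}
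Let $v_1,\dots,v_m\in\C^d$ be independent random vectors, each taking finitely many values, with $\sum_i\E\, v_iv_i^*=I$ and $\E\norm{v_i}^2\le\eps$ for every $i$. Then some outcome satisfies $\norm{\sum_i v_iv_i^*}\le(1+\sqrt\eps)^2$.
\end{theorem}

This paper concerns a counterpart of Theorem~\ref{thm:mss} in which the vectors are fixed and a random subset of them is drawn, with negative dependence between the choices.

A probability distribution $\mu$ on subsets of $[m]=\{1,\dots,m\}$ has the \emph{generating polynomial}
\[
g_\mu(z)=\sum_{S\subseteq[m]}\mu(S)\prod_{i\in S}z_i .
\]
Following Borcea, Br\"and\'en and Liggett \cite{BBL09}, $\mu$ is \emph{strongly Rayleigh} if $g_\mu(z)\ne0$ whenever all the $z_i$ have positive imaginary part. It is \emph{homogeneous} if the sets in its support all have the same size. The \emph{marginal} of $i$ is $\mathbb{P}_{S\sim\mu}[i\in S]=\partial_ig_\mu(1,\dots,1)$. Motivated by the Asymmetric Traveling Salesman Problem, Anari and Oveis Gharan proved the following.

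\begin{theorem}[{\cite[Theorem 1.2]{AO14}}]\label{thm:ao}
Let $\mu$ be homogeneous and strongly Rayleigh, with all marginals at most $\eps_1$. Let $v_1,\dots,v_m\in\R^d$ satisfy $\sum_iv_iv_i^\intercal=I$ and $\norm{v_i}^2\le\eps_2$ for every $i$. Then there is a set $T$ with $\mu(T)>0$ and
\[
\Big\|\sum_{i\in T}v_iv_i^\intercal\Big\|\le4(\eps_1+\eps_2)+2(\eps_1+\eps_2)^2 .
\]
\end{theorem}

We prove a stronger statement from first principles.

\begin{theorem}[Main]\label{thm:main}
Let $\mu$ be a strongly Rayleigh distribution on subsets of $[m]$, and let $v_1,\dots,v_m\in\C^d$ satisfy
\[
\Big\|\E_{S\sim\mu}\sum_{i\in S}v_iv_i^*\Big\|\le\eps_1
\qquad\text{and}\qquad
\norm{v_i}^2\le\eps_2\ \text{ for every } i .
\]
Then there is a set $T$ with $\mu(T)>0$ and
\[
\Big\|\sum_{i\in T}v_iv_i^*\Big\|\le\big(\eps_1^{1/3}+\eps_2^{1/3}\big)^3\le4(\eps_1+\eps_2).
\]
\end{theorem}

The last inequality is the convexity of $t\mapsto t^3$ on $[0,\infty)$. Theorem~\ref{thm:ao} follows at once, because its hypotheses give
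\[
\E_{S\sim\mu}\sum_{i\in S}v_iv_i^\intercal=\sum_{i=1}^m\mathbb{P}_{S\sim\mu}[i\in S]\,v_iv_i^\intercal\preceq\eps_1I .
\]

The proof in \cite{AO14} derives a formula for an expected characteristic polynomial, builds an interlacing family by conditioning $\mu$, and bounds the largest root with a barrier argument. That argument needs the convexity of the barrier functions and a further inequality between third derivatives, which is obtained from the determinantal representation of bivariate stable polynomials \cite{LPR05}. The extension to hyperbolic polynomials by Zhang and Zhang \cite{ZZ23} also proceeds through interlacing families and the multivariate barrier method. The proof given here needs none of the steps just listed, and it invokes no outside theorem.

Several recent papers solve Weaver's signing problem without interlacing, either by small-ball estimates \cite{AS26} or by polynomial-time algorithms \cite{EJ26,Kat26a,SY26,JSS26}; Bansal \cite{Ban26} presents a particularly short algorithmic proof. Kathuria \cite{Kat26b} finds spectrally thin trees by repeated signing when every edge has small effective resistance. To our knowledge, none of these works handles the requirement that the chosen set lie in the support of a given strongly Rayleigh distribution.

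Anari and Oveis Gharan deduced Weaver's $\mathrm{KS}_r$ from Theorem~\ref{thm:ao} for $r\ge5$, and asked whether their approach could reach $\mathrm{KS}_2$. With the improved bound, their deduction works for every $r\ge2$.

\begin{corollary}\label{cor:ks}
If $v_1,\dots,v_m\in\C^d$ satisfy $\sum_iv_iv_i^*=I$ and $\norm{v_i}^2\le\eps$ for every $i$, then $[m]$ has a partition $S_1,\dots,S_r$ with
\[
\Big\|\sum_{i\in S_j}v_iv_i^*\Big\|\le\big(r^{-1/3}+\eps^{1/3}\big)^3\qquad\text{for every } j .
\]
For $r=2$ and $\eps\le1/125$ the right side is less than $0.99$.
\end{corollary}

\begin{proof}
We use the lifting of \cite{MSS15,AO14}. Attach to $(i,j)\in[m]\times[r]$ the vector of $(\C^d)^r$ that has $v_i$ in block $j$ and zeros elsewhere. Let $\mu$ pick one pair $(i,j)$ for each $i$, uniformly and independently. Its generating polynomial $\prod_i\frac1r\sum_jz_{ij}$ does not vanish when all variables have positive imaginary part, and the expected sum of outer products is $I/r$. A set in the support of $\mu$ encodes a partition, and its sum of outer products is block diagonal with blocks $\sum_{i\in S_j}v_iv_i^*$. Now apply Theorem~\ref{thm:main}.
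\end{proof}

\subsection{Thin Bases and Spectrally Thin Trees}

The graph applications in \cite{AO14} all pass through the existence of a basis of small spectral norm. Theorem~\ref{thm:main} supplies such a basis with an explicit constant. Nothing in this subsection is used later.

\begin{corollary}\label{cor:basis}
Suppose $v_1,\dots,v_m\in\R^d$ include $k$ disjoint bases of $\R^d$, and satisfy $\sum_iv_iv_i^\intercal\preceq I$ and $\norm{v_i}^2\le\eps$ for every $i$. Then some basis $T\subseteq[m]$ has $\norm{\sum_{i\in T}v_iv_i^\intercal}\le4(1/k+\eps)$.
\end{corollary}

\begin{proof}
Let $P$ be the convex hull of the indicator vectors of bases. By \cite[Section 1.1]{AO14}, every point in the relative interior of $P$ is the vector of marginals of a strongly Rayleigh distribution on bases. The average of the $k$ disjoint bases is a limit of such points, and its coordinates are at most $1/k$. So Theorem~\ref{thm:main} applies with $\eps_2=\eps$ and any $\eps_1>1/k$. As there are finitely many bases, we may let $\eps_1$ decrease to $1/k$.
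\end{proof}

Spectrally thin trees are then obtained exactly as in \cite[Section 1.2]{AO14}.

\subsection{Proof Overview}\label{sec:overview}

Give each element $i$ two variables $x_i,y_i$, and consider, for suitable positive $\alpha_i$ and $\beta$,
\[
p(x,y)=g_\mu\Big(1+\frac{x_1}{\alpha_1},\dots,1+\frac{x_m}{\alpha_m}\Big)\cdot\det\Big(\beta I+\sum_{i=1}^m y_iv_iv_i^*\Big).
\]
A real point is \emph{above the roots} of $p$ if $p$ is positive there and stays positive when coordinates are increased. One such point can certify both conclusions of Theorem~\ref{thm:main}. Suppose that $x_i=-\alpha_i$ for all $i$ outside a set $S$, and that $y_i$ has been pushed down for all $i$ in $S$. The first factor is nonzero, so $S$ contains a set in the support of $\mu$. The matrix in the second factor is positive definite, which bounds $\sum_{i\in S}v_iv_i^*$. We therefore want to lower one variable of each pair while staying above the roots.

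We do this in two passes. The forward pass applies an operator $1-c_i\partial_{x_i}\partial_{y_i}$ to each pair, and raises the pair slightly so as to remain above the roots. The backward pass removes the operators one at a time, and each removal allows us to lower one variable of the corresponding pair. Since $p$ has degree at most one in each variable, both passes come down to identities for a polynomial $f(s,t)=A+Bs+Ct+Dst$. With $\tilde f=f-c\,\partial_s\partial_tf$ and $c=\delta(1+\delta)$, they read
\[
\tilde f(\delta,\delta)=(1+\delta)f(0,0)-\delta f(-1,-1),
\qquad
\tilde f(0,0)=f(-s,0)+s\,(\partial_sf)(0,-c/s).
\]
The first does the work of the barrier estimates in \cite{AO14}, and the second does the work of the interlacing family.

Much of the framework is inherited. Points above the roots, the barrier functions, and the induction that shifts a point after each operator come from \cite{MSS15}, which builds on \cite{BSS12}. Multiplying $g_\mu$ by a determinant and applying second-order operators is the idea of \cite{AO14}; Kyng, Luh and Song \cite{KLS20} treat a product of two determinants similarly. The closest earlier work is that of Ravichandran \cite{Rav17}, who also keeps the two factors in separate variables, acts on them in pairs, and controls the sum of the two barrier functions of a pair. He uses the operators $\partial_{x_i}+\partial_{y_i}$, together with convexity and interlacing, and his bound for the present problem is $4\eps_1^{1/4}+\eps_2$. The two passes resemble Banaszczyk's argument \cite{Ban98}, in which a convex body is repeatedly replaced by one lying in the union of two of its translates. What we believe to be new is the use of the two identities, and the encoding of the support condition by a point above the roots.

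\section{Preliminaries}\label{sec:prelim}

We write $\partial_i$ for $\partial/\partial z_i$, $\bone_i$ for the $i$-th standard basis vector, $\bone$ for the all-ones vector, and $\HH$ for the open upper half-plane. Inequalities between real vectors are coordinatewise. A polynomial is \emph{multi-affine} if it has degree at most one in each variable. For such a polynomial $p$ and $i\ne j$,
\begin{equation}\label{eq:taylor}
p(z+s\bone_i+t\bone_j)=p(z)+s\,\partial_ip(z)+t\,\partial_jp(z)+st\,\partial_i\partial_jp(z).
\end{equation}
The facts in this section are standard, and we prove them to keep the paper self-contained.

\subsection{Stable Polynomials}

A polynomial $p\in\R[z_1,\dots,z_n]$ is \emph{real stable} if it has no zero in $\HH^n$. This property is clearly preserved by products, and by substitutions $z_i\mapsto1+z_i/\alpha$ with $\alpha>0$.

\begin{definition}[\cite{MSS15}]
For a real polynomial $p$, the set of points \emph{above the roots} of $p$ and the \emph{barrier function} in direction $j$ are
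\[
\Ab_p=\{u\in\R^n: p(w)>0\text{ for all }w\ge u\},\qquad \Phi_p^j=\frac{\partial_jp}{p}.
\]
\end{definition}

By definition, if $u\in\Ab_p$ and $w\ge u$, then $w\in\Ab_p$.

\begin{lemma}\label{lem:signs}
If $p$ is multi-affine, $u\in\Ab_p$ and $i\ne j$, then $\partial_jp(u)\ge0$ and $\partial_i\partial_jp(u)\ge0$.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{eq:taylor}, $p(u+t\bone_j)$ or $p(u+t\bone_i+t\bone_j)$ would be negative for large $t$.
\end{proof}

The next lemma is a form of the Rayleigh inequality \cite{Bra07}; see also \cite{MSS15}.

\begin{lemma}\label{lem:mono}
If $p$ is multi-affine and real stable, $u\in\Ab_p$ and $w\ge u$, then $\Phi^j_p(w)\le\Phi^j_p(u)$ for every $j$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_p^j$. For $z\in\HH^n$ and $s\in\HH$ we have $0\ne p(z+s\bone_j)=p(z)(1+s\Phi(z))$. Hence $\image\Phi(z)\le0$, since otherwise we could take $s=-1/\Phi(z)$. Now let $w\in\Ab_p$, and let $h\in\R^n$ have positive coordinates. As $\eta\downarrow0$,
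\[
0\ge\image\Phi(w+\sqrt{-1}\,\eta h)=\eta\,\langle\nabla\Phi(w),h\rangle+O(\eta^2).
\]
Since $h$ was arbitrary, $\nabla\Phi\le0$ throughout $\Ab_p$, and the claim follows.
\end{proof}

Consequently, when we lower a single coordinate, we only have to check the sign of $p$ at the endpoint. Fang and Ma \cite{FM26} study positivity regions of this kind in general.

\begin{lemma}\label{lem:descent}
Let $p$ be multi-affine and real stable, $u\in\Ab_p$ and $t\ge0$. If $p(u-t\bone_j)>0$, then $u-t\bone_j\in\Ab_p$.
\end{lemma}

\begin{proof}
The hypothesis says that $1-t\Phi^j_p(u)>0$. So for $w\ge u$, Lemma~\ref{lem:mono} gives
\[
p(w-t\bone_j)=p(w)\big(1-t\Phi_p^j(w)\big)\ge p(w)\big(1-t\Phi_p^j(u)\big)>0.\qedhere
\]
\end{proof}

\subsection{Facts from Linear Algebra}

The stability assertion below is a special case of an observation in \cite{BB08}.

\begin{lemma}\label{lem:det}
Let $\beta>0$, $v_1,\dots,v_m\in\C^d$ and $M(y)=\beta I+\sum_iy_iv_iv_i^*$. Then $\det M(y)$ is multi-affine and real stable. If $y\in\R^m$ and $\det M(y+t\bone)\ne0$ for all $t\ge0$, then $M(y)\succ0$.
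\end{lemma}

\begin{proof}
In an orthonormal basis containing a vector parallel to $v_i$, the variable $y_i$ appears in at most one entry of $M(y)$. So the determinant is multi-affine. Its coefficients are real because $M(y)$ is Hermitian for real $y$. If $y\in\HH^m$ and $M(y)\xi=0$, then $0=\image\xi^*M(y)\xi=\sum_i\image(y_i)|v_i^*\xi|^2$. Thus every $v_i^*\xi$ vanishes, so $\beta\xi=M(y)\xi=0$, which proves stability. For the last claim, the least eigenvalue of $M(y+t\bone)$ is continuous in $t\ge0$, never zero, and positive for large $t$.
\end{proof}

\section{The Operator \texorpdfstring{$1-c\,\partial_i\partial_j$}{1 - c d\_i d\_j}}\label{sec:operator}

Throughout this section $p$ is multi-affine and real stable, $i\ne j$, $c>0$, and
\[
q=p-c\,\partial_i\partial_jp .
\]
That $q$ is stable is a case of the Lieb-Sokal lemma \cite{LS81}, which here has a direct proof.

\begin{lemma}\label{lem:stable}
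The polynomial $q$ is multi-affine and real stable, and $\Ab_q\subseteq\Ab_p$.
\end{lemma}

\begin{proof}
Clearly $q$ is real and multi-affine. Suppose $q(z)=0$ with $z\in\HH^n$, so that $c\,\partial_i\partial_jp(z)=p(z)\ne0$. By \eqref{eq:taylor}, $s\mapsto p(z+s\bone_i+s\bone_j)$ is then a quadratic whose two roots have product $c>0$. One of these roots has nonnegative imaginary part, which gives a zero of $p$ in $\HH^n$, a contradiction.

Finally, $p=q+c\,\partial_i\partial_jq$, so Lemma~\ref{lem:signs} gives $p\ge q>0$ on $\Ab_q$. Hence $\Ab_q\subseteq\Ab_p$.
\end{proof}

The next lemma is one step of the backward pass.

\begin{lemma}\label{lem:back}
Let $u\in\Ab_q$, and let $s,t>0$ satisfy $st=c$. Then either $u-s\bone_i\in\Ab_p$, or $u+L\bone_i-t\bone_j\in\Ab_p$ for some $L\ge0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stable}, $u\in\Ab_p$. Since $p$ is multi-affine and $st=c$,
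\[
p(u-s\bone_i)+s\,\partial_ip(u-t\bone_j)=p(u)-st\,\partial_i\partial_jp(u)=q(u)>0,
\]
so one of the two terms on the left is positive. If it is the first, then $u-s\bone_i\in\Ab_p$ by Lemma~\ref{lem:descent}. If it is the second, then $p(u+L\bone_i-t\bone_j)>0$ for large $L$, and we apply Lemma~\ref{lem:descent} at the point $u+L\bone_i\in\Ab_p$.
\end{proof}

\section{A Barrier Argument Using Only Monotonicity}\label{sec:barrier}

The goal of this section is the following rounding statement, from which Theorem~\ref{thm:main} follows by a choice of parameters.

\begin{theorem}\label{thm:round}
Let $p(x_1,\dots,x_m,y_1,\dots,y_m)$ be multi-affine and real stable, with $0\in\Ab_p$ and
\[
\Phi_p^{x_i}(0)+\Phi_p^{y_i}(0)<1\qquad\text{for every } i .
\]
For any positive numbers $\alpha_i,\delta_i$ $(i\in[m])$, there are a set $S\subseteq[m]$ and a point $(x,y)\in\Ab_p$ such that
\[
(x_i,y_i)=(-\alpha_i,\delta_i)\ \text{ for } i\notin S,
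\qquad
y_i=\delta_i-\frac{\delta_i(1+\delta_i)}{\alpha_i+\delta_i}\ \text{ for } i\in S .
\]
\end{theorem}

We first prove one step of the forward pass.

\begin{lemma}\label{lem:forward}
Let $p$ be multi-affine and real stable, let $i\ne j$, and let $u\in\Ab_p$ satisfy $\Phi_p^i(u)+\Phi_p^j(u)<1$. For $\delta>0$ put $q=p-\delta(1+\delta)\,\partial_i\partial_jp$ and $e=\bone_i+\bone_j$. Then
\[
u+\delta e\in\Ab_q\qquad\text{and}\qquad\Phi_q^k(u+\delta e)\le\Phi_p^k(u)\ \text{ for every } k .
\]
\end{lemma}

\begin{proof}
We have the polynomial identity
\begin{equation}\label{eq:key}
q(z+\delta e)=(1+\delta)\,p(z)-\delta\,p(z-e),
\end{equation}
because by \eqref{eq:taylor} each side equals $p+\delta(\partial_ip+\partial_jp-\partial_i\partial_jp)$ evaluated at $z$.

By \eqref{eq:taylor} and Lemma~\ref{lem:signs}, both $p(u-\bone_i)$ and $p(u-e)$ are at least $p(u)\big(1-\Phi_p^i(u)-\Phi_p^j(u)\big)>0$. Applying Lemma~\ref{lem:descent} twice gives $u-e\in\Ab_p$.

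For $w\ge u$, the segment from $w-e$ to $w$ therefore lies in $\Ab_p$, and so $p(w-e)\le p(w)$ by Lemma~\ref{lem:signs}. Now \eqref{eq:key} gives $q(w+\delta e)\ge p(w)>0$. This shows that $u+\delta e\in\Ab_q$.

By Lemma~\ref{lem:mono}, $\Phi_p^k(u-e)\ge\Phi_p^k(u)$. Differentiating \eqref{eq:key}, we get
\begin{align*}
\partial_kq(u+\delta e)&=(1+\delta)\,\Phi_p^k(u)\,p(u)-\delta\,\Phi_p^k(u-e)\,p(u-e)\\
&\le\Phi_p^k(u)\big((1+\delta)\,p(u)-\delta\,p(u-e)\big)=\Phi_p^k(u)\,q(u+\delta e).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Put $c_k=\delta_k(1+\delta_k)$, $p_0=p$ and $p_k=(1-c_k\partial_{x_k}\partial_{y_k})p_{k-1}$. By Lemma~\ref{lem:stable}, every $p_k$ is multi-affine and real stable. Let $u_k$ be the point with $x_i=y_i=\delta_i$ for $i\le k$ and $x_i=y_i=0$ for $i>k$. By Lemma~\ref{lem:forward} and induction on $k$, we have $u_k\in\Ab_{p_k}$, and each barrier function of $p_k$ at $u_k$ is at most the corresponding barrier function of $p$ at $0$. The second assertion is what supplies the hypothesis of the lemma at the next step.

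Now start from $u_m\in\Ab_{p_m}$. For $k=m,m-1,\dots,1$, apply Lemma~\ref{lem:back} to the variables $x_k,y_k$ with $s=\alpha_k+\delta_k$ and $t=c_k/s$. This turns the current point of $\Ab_{p_k}$ into a point of $\Ab_{p_{k-1}}$. Only the pair $(x_k,y_k)$ changes, and it moves from $(\delta_k,\delta_k)$ either to $(-\alpha_k,\delta_k)$ or to $(\delta_k+L,\delta_k-t)$ for some $L\ge0$. Put $k$ in $S$ in the second case. The final point lies in $\Ab_p$ and has the stated form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi_i$ be the marginal of $i$. Discarding the elements that never occur, we may assume that every $\pi_i$ is positive. Fix $a>\eps_1^{1/3}$ and $b>\eps_2^{1/3}$, and set
\[
\alpha_i=\frac{a+b}{a}\,\pi_i,\qquad\delta_i=\frac ba\,\alpha_i,\qquad\beta=b^2(a+b).
\]
With $M(y)=\beta I+\sum_iy_iv_iv_i^*$, let
\[
p(x,y)=g_\mu\Big(1+\frac{x_1}{\alpha_1},\dots,1+\frac{x_m}{\alpha_m}\Big)\cdot\det M(y).
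\]
By Lemma~\ref{lem:det}, $p$ is multi-affine and real stable. Both factors are positive for $x,y\ge0$, so $0\in\Ab_p$. Since $\det(\beta I+tv_iv_i^*)=\beta^d(1+t\norm{v_i}^2/\beta)$,
\[
\Phi_p^{x_i}(0)+\Phi_p^{y_i}(0)=\frac{\pi_i}{\alpha_i}+\frac{\norm{v_i}^2}{\beta}<\frac a{a+b}+\frac b{a+b}=1 .
\]
Let $S$ and $(x,y)\in\Ab_p$ be given by Theorem~\ref{thm:round}. For every $t\ge0$, both factors of $p(x,y+t\bone)$ are nonzero.

The first factor is the value of $g_\mu$ at a point whose coordinates outside $S$ are zero. Hence there is a set $T\subseteq S$ with $\mu(T)>0$.

The second factor gives $M(y)\succ0$, by Lemma~\ref{lem:det}. We have $y_i\le\delta_i$ for every $i$, and $y_i\le\delta_i-\frac{\delta_i}{\alpha_i+\delta_i}=\delta_i-\frac b{a+b}$ for $i\in T$. Using $\sum_i\pi_iv_iv_i^*\preceq a^3I$, we obtain
\[
\frac b{a+b}\sum_{i\in T}v_iv_i^*\prec\beta I+\sum_{i=1}^m\delta_iv_iv_i^*
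\preceq\big(b^2(a+b)+ab(a+b)\big)I=b(a+b)^2I .
\]
Thus $\norm{\sum_{i\in T}v_iv_i^*}<(a+b)^3$. The support of $\mu$ is finite, so letting $a\downarrow\eps_1^{1/3}$ and $b\downarrow\eps_2^{1/3}$ finishes the proof.
\end{proof}

\section{Discussion}

The proof does not give an efficient algorithm. Each step of the backward pass tests the sign of one value of some $p_k$, but we do not know how to evaluate these polynomials in polynomial time.

As $\eps_2\to0$, the bound of Theorem~\ref{thm:main} tends to $\eps_1$, which is best possible, as a point mass $\mu$ shows. For fixed $\eps_1$, however, its error term has order $\eps_2^{1/3}$, while the error term in Theorem~\ref{thm:mss} has order $\eps^{1/2}$. In particular, Corollary~\ref{cor:ks} is quantitatively weaker than the partition theorem of \cite{MSS15}. We do not know whether Theorem~\ref{thm:main} holds with the bound $(\sqrt{\eps_1}+\sqrt{\eps_2})^2$.

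\end{document}
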